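\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\begin{document}

\title{Periodic orbits near a fixed point with Lefschetz index $1$ and rational rotation, for conservative homeomorphisms of arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an isolated fixed point $z_0$, with Lefschetz index one and zero local rotation, of an area preserving surface homeomorphism. Yan proved that the Dirac measure at $z_0$ is a limit of measures carried by periodic orbits, provided that the area is finite and the map is isotopic to the identity relative to $z_0$. We remove both assumptions and replace the area by a topological condition. We also locate the orbits. There is an invariant continuum, made of points homoclinic to $z_0$, every neighborhood of which contains entire periodic orbits with all sufficiently small rational rotation numbers of one sign. The result extends to every rational local rotation number, and its assumptions on the index and the rotation are necessary as well as sufficient.
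\end{abstract}

\section{Introduction}

This article concerns the periodic orbits that a fixed point of index one forces on a conservative surface homeomorphism. We state the result for homeomorphisms, then for local homeomorphisms, and finally for diffeomorphisms.

Surfaces are connected, oriented and without boundary, and homeomorphisms preserve the orientation. An \emph{area} is a non-atomic Borel measure which is finite on compact sets and positive on non-empty open sets. We write $i(f,z_0)$ for the Lefschetz index of an isolated fixed point, and $\rho_s(I,z_0)$ for Le Roux's local rotation set of a local isotopy $I$ from the identity to $f$ (Section \ref{S:rot}).

Suppose that $f$ preserves an area near $z_0$. Le Roux \cite{LR13} showed that every rational number in the interior of $\rho_s(I,z_0)$ is realized by periodic orbits arbitrarily close to $z_0$. For an isolated fixed point with $i(f,z_0)=1$ and $\rho_s(I,z_0)=\{0\}$, he conjectured that every neighborhood of $z_0$ still contains another periodic orbit. The closest result to ours is the main theorem of Yan \cite{Yan}. It assumes that $f$ is an area preserving homeomorphism of a surface $M$, that $I$ is a \emph{global} isotopy fixing $z_0$, that $i(f,z_0)=1$ and $\rho_s(I,z_0)=\{k\}$ with $k\in\Z$, and that one of the following holds:
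\begin{itemize}
\item[-] $M$ has finite area;
\item[-] $M$ is a plane, $\Fix(f)=\{z_0\}$, and $f$ is already known to have another periodic orbit.
\end{itemize}
The conclusion, called property \textbf{P)}, is that all rationals $p/q$ close to $k$ on one side are realized by $q$-periodic orbits whose invariant probability measures tend to $\delta_{z_0}$ as $p/q\to k$.

We will see that none of these global assumptions is needed, and that the entire orbits can be controlled. Three definitions are required.

We call a homeomorphism \emph{weakly conservative} if no non-empty wandering open set has a relatively compact positive or negative orbit. Non-wandering homeomorphisms have this property. So do homeomorphisms preserving an area, finite or infinite.

A continuum is \emph{cellular} if it has a basis of neighborhoods that are closed disks. In the plane, this means that its complement is connected. A \emph{homoclinic continuum} at $z_0$ is a cellular invariant continuum $K\ni z_0$ such that $f^n(z)\to z_0$ as $n\to\pm\infty$, for every $z\in K$. We allow $K=\{z_0\}$. By Poincar\'e recurrence, the only invariant probability measure on $K$ is $\delta_{z_0}$, and $K$ is negligible for every invariant area.

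Given such a $K$, choose open disks with $K\subset\Delta'\subset\Delta\cap f^{-1}(\Delta)$. Let $T$ be the positive generator of the deck group of the universal cover of $\Delta\setminus\{z_0\}$. The local isotopy $I$ selects a lift $F$ of $f|_{\Delta'\setminus\{z_0\}}$ to this cover. For $p/q$ irreducible, a periodic orbit in $\Delta'\setminus\{z_0\}$ has \emph{type} $(p,q)$ if $F^q=T^p$ on its lifts. Its least period is then $q$. For orbits close enough to $K$, the choice of the disks is irrelevant.

\begin{thm}\label{T:main}
Let $f$ be a weakly conservative homeomorphism of a surface $M$, let $z_0$ be a fixed point, and let $I$ be a local isotopy of $f$ at $z_0$. Let $\alpha=a/b$ be a rational number, with $b\ge1$, and suppose that $z_0$ is isolated in $\Fix(f^b)$. Then
\[
i(f^b,z_0)=1\quad\text{and}\quad \alpha\in\rho_s(I,z_0)
\]
if and only if the following property holds.

\smallskip
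\noindent\textbf{Q)} There are a homoclinic continuum $K$ at $z_0$ and a sign $\sigma=\pm1$ such that, for every neighborhood $V$ of $K$, there is $\varepsilon>0$ for which $V$ contains a periodic orbit of type $(p,q)$ whenever $p/q$ is irreducible and $0<\sigma(p/q-\alpha)<\varepsilon$.
\end{thm}

\begin{coro}\label{C:P}
When the conditions of Theorem \ref{T:main} hold, one can choose periodic orbits $O_{p/q}$ of type $(p,q)$, for all irreducible $p/q$ close to $\alpha$ on one side, whose invariant probability measures tend to $\delta_{z_0}$ as $p/q\to\alpha$. In particular $z_0$ is accumulated by periodic points.
\end{coro}

For $b=1$, this is Yan's property \textbf{P)} on every surface, in every isotopy class, and with no finiteness assumption.

\begin{rmq}
Irrational rotations show that $\alpha$ has to be rational. Some conservativity is also needed, and the intersection property is not enough. Take the vector field equal to $|z|^2/(1+|z|^2)$ for $\mathrm{Im}\,z\ge0$ and to $z^2/(1+|z|^2)$ for $\mathrm{Im}\,z\le0$. Its time-one map has index $1$ and rotation set $\{0\}$ at the origin, and every Jordan curve around the origin meets its image. It has no other periodic point.
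\end{rmq}

We do not claim that $K=\{z_0\}$, so Theorem \ref{T:main} does not assert Le Roux's conjecture. The proof does show, in the local setting of that conjecture, that homoclinic continua are the only possible obstruction to it.

\begin{thm}\label{T:local}
Let $f$ be an area preserving local homeomorphism at a fixed point $z_0$. Suppose that $z_0$ is isolated in $\Fix(f^b)$, that $i(f^b,z_0)=1$, and that $\alpha=a/b\in\rho_s(I,z_0)$. Then at least one of the following holds:
\begin{itemize}
\item[i)] property \textbf{Q)} holds with $K=\{z_0\}$;
\item[ii)] every sufficiently small closed disk $D$ with $z_0\in\Int(D)$ contains a homoclinic continuum at $z_0$ that meets $\partial D$.
\end{itemize}
\end{thm}

For diffeomorphisms, the rotation can be read from the derivative. A fixed point is \emph{degenerate} if $1$ is an eigenvalue of the derivative there.

\begin{coro}\label{C:diffeo}
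Let $f$ be an area preserving $\mathcal C^1$ diffeomorphism of any surface, for instance $\R^2$ with the Lebesgue measure. Every degenerate isolated fixed point of index $1$ satisfies \textbf{Q)} for some integer $\alpha$. This applies to an isolated critical point of a local generating function at which that function has a local extremum and a degenerate Hessian.
\end{coro}

The proof combines Le Calvez's transverse foliations \cite{LC05} with the local theory of \cite{LCY,LC03,LR13}. From \cite{Yan} we take three ideas: passing to an annulus cover, comparing invariant continua with the leaves, and collapsing a continuum to a saddle point. Two further steps give the improvement. The first is a compactness result, Proposition \ref{P:compact}, which takes the place of the finite area. The second, in Lemma \ref{L:interior}, unfolds an isolating block into a non-compact surface whose periodic orbits all come from a prescribed disk. Other borrowed arguments are credited where they occur.

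Section \ref{S:pre} collects the tools. Section \ref{S:proof} proves Theorem \ref{T:main} and Corollary \ref{C:P}. Section \ref{S:last} deals with local homeomorphisms and diffeomorphisms.

\section{Preliminaries}\label{S:pre}

Let $A=\R^2\setminus\{0\}$, let $\pi:\wt A\to A$ be the universal cover, and let $T$ be the positive generator of its deck group. For $Z\subset\R^2$, put $\wt Z=\pi^{-1}(Z\setminus\{0\})$. If $f$ is a homeomorphism of $\R^2$ fixing $0$, a \emph{lift} of $f$ means a lift $F$ of $f|_A$ to $\wt A$. Lifts correspond to homotopy classes of local isotopies at $0$. A periodic point $\pi(z)$ has \emph{rotation number} $p/q$ if $F^{nq}(z)=T^{np}(z)$ for some $n\ge1$. We write $\Inv(Z)=\bigcap_{n\in\Z}f^n(Z)$.

We will use the following classical fact twice: if a closed subset of a plane or of a closed disk separates two points, then one of its components does \cite{New}.

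\subsection{The local rotation set}\label{S:rot}

Let $V\subset U$ be neighborhoods of $0$. Consider the orbit segments $z,\dots,f^n(z)$ contained in $U$ whose two endpoints are outside $V$. The lift $F$ assigns to each segment a total angle, counted in turns. Let $\rho_{U,V}\subset[-\infty,+\infty]$ be the set of limit values of this angle divided by $n$, as $n\to\infty$. Then
\[
\rho_s(F)=\bigcap_U\ol{\bigcup_V\rho_{U,V}}.
\]

\begin{prop}[\cite{LR13}; see also {\cite[Section 2]{Yan}}]\label{P:LR}
The set $\rho_s(F)$ is invariant under oriented local conjugacy, and has the following properties.
\begin{itemize}
\item[i)] $\rho_s(F^qT^{-p})=q\rho_s(F)-p$.
\item[ii)] If $f|_A$ extends to a circle added at the end $0$, and $F$ has rotation number $\rho$ on this circle, then $\rho_s(F)\subset\{\rho\}$.
\item[iii)] Suppose that some neighborhood of $0$ contains no periodic orbit other than $0$, no invariant continuum through $0$ other than $\{0\}$, and no Jordan curve around $0$ disjoint from its image. If $i(f,0)=1$, then $\rho_s(F)$ consists of one rational number, which is not an integer.
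\end{itemize}
\end{prop}

In the terminology of \cite{LC03}, the fixed point in iii) is a non-accumulated saddle.

\subsection{Weakly conservative homeomorphisms}

Weak conservativity passes to iterates, to invariant open subsets and to covers, by the following lemma.

\begin{lem}\label{L:cons}
Let $f$ be a weakly conservative homeomorphism of $M$. Let $h$ be a homeomorphism of a surface $S$, and let $\varpi:S\to M$ be a local homeomorphism with $\varpi h=f^q\varpi$ for some $q\ge1$. Let $B\subset S$ be such that $\varpi(B)$ is relatively compact and $\varpi|_B$ is at most $m$-to-one. Then no non-empty wandering open set of $h$ has its positive or negative orbit in $B$. In particular, $h$ is weakly conservative.
\end{lem}

\begin{proof}
Suppose that $E$ is such a set, say with positive orbit in $B$. The positive $f$-orbit of $V=\varpi(E)$ is relatively compact, so no non-empty open subset of $V$ is wandering. Starting from $V_0=V$, we can therefore construct non-empty open sets $V_{j+1}=V_j\cap f^{-k_j}(V_j)$ with $k_j\ge1$. A point $z\in V_{mq}$ visits $V$ at $mq+1$ different times. Among them are times $n_0<\dots<n_m$ that are congruent modulo $q$. The point $f^{n_m}(z)$ has a preimage in each of the $m+1$ disjoint sets $h^{(n_m-n_i)/q}(E)\subset B$, a contradiction. The last assertion follows because a local homeomorphism has fibers of bounded cardinality on each compact set.
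\end{proof}

\subsection{The annulus cover}\label{S:cover}

We recall a construction from \cite[Section 2]{Yan}. Let $f$ be a homeomorphism of a surface $S$ other than the sphere, fixing a point $z_0$. A small loop around $z_0$ generates an infinite cyclic subgroup of $\pi_1(S\setminus\{z_0\})$, and the corresponding cover is an annulus. Filling in the end that lies over $z_0$, we obtain a local homeomorphism $\varpi:\R^2\to S$ with $\varpi^{-1}(z_0)=\{0\}$, and a homeomorphism $\check f$ of $\R^2$ with $\varpi\check f=f\varpi$.

Every open disk $\Delta\ni z_0$ is the homeomorphic image of an open disk $\check\Delta\ni0$. If $\Delta'\subset\Delta\cap f^{-1}(\Delta)$ is another such disk, then $\varpi$ conjugates $\check f:\check\Delta'\to\check\Delta$ to $f:\Delta'\to\Delta$. If $f$ is weakly conservative, so is $\check f$.

\subsection{Transverse foliations}\label{S:fol}

Let $g$ be a weakly conservative homeomorphism of $\R^2$ fixing $0$, and let $G$ be a lift of $g$ without fixed points. By Brouwer's theory \cite{Gui}, every point of $\wt A$ has a wandering neighborhood, and every orbit of $G$ eventually leaves each compact set. Lemma \ref{L:cons} then gives:

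\begin{itemize}
\item[$(*)$] If $\pi(B)$ is bounded and the fibers of $\pi|_B$ have bounded cardinality, then no non-empty open set has its positive or negative $G$-orbit in $B$.
\end{itemize}

By \cite{LC05}, there is an oriented foliation $\mathcal F$ of $A$ whose lifted leaves are Brouwer lines of $G$. This means that each is a properly embedded line, and that $G$ sends the closure of its right side into its open right side. If a leaf were closed, or tended to $0$ at both ends, it would bound a Jordan domain $\Delta$ such that $g$ or $g^{-1}$ sends $\ol\Delta\setminus\{0\}$ into $\Delta$. Weak conservativity excludes this. The local theory of foliations therefore takes the following form.

\begin{prop}[\cite{LC08,LR13}; see also {\cite[Section 2]{Yan2}}]\label{P:fol}
The point $0$ is a sink, a source or a saddle of $\mathcal F$. In the first two cases $\mathcal F$ is conjugate near $0$ to the radial foliation. In the saddle case $\rho_s(G)\subset\{0\}$, and $i(g,0)\le0$ if $0$ is isolated in $\Fix(g)$.
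\end{prop}

Assume from now on that $0$ is a sink or a source. Let $W\subset A$ be the union of the leaves with an end at $0$. There are polar coordinates $ye^{2i\pi x}$ on the open set $W\cup\{0\}$ in which
\[
\wt W=\R\times(0,\infty),\qquad T(x,y)=(x+1,y),
\]
and the lifted leaves are the lines $\phi_t=\{t\}\times(0,\infty)$. Let $R_t$ and $L_t$ be the components of $\wt A\setminus\phi_t$ containing $\{x>t\}$ and $\{x<t\}$ respectively. Either $G(\ol{R_t})\subset R_t$ for all $t$, and we call $G$ \emph{positive}, or $G(\ol{L_t})\subset L_t$ for all $t$, and we call $G$ \emph{negative}. Conjugating by a reflection exchanges the two cases and changes the sign of all rotation numbers. If $G$ is positive, then $x(G(z))>x(z)$ whenever $z$ and $G(z)$ are in $\wt W$.

By the Poincar\'e--Bendixson theorem, every bounded half-leaf tends to $0$. In particular, each set $\pi(\{t\}\times[r,\infty))$ is unbounded.

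\begin{lem}\label{L:basin}
A $g$-invariant set which is bounded, or contained in $\ol W$, is contained in $W\cup\{0\}$.
\end{lem}

\begin{proof}
Let $\phi$ be the leaf through a point $z\notin W\cup\{0\}$. If $\phi$ were not properly embedded in $A$, it would meet a closed transversal. It would then have a bounded half, and so would lie in $W$. Hence $\phi$ tends to infinity at both ends, and bounds a closed half-plane $P$ disjoint from $W\cup\{0\}$. This half-plane lifts homeomorphically to a closed side of a Brouwer line. So $G$ or $G^{-1}$ sends that lift into its interior. The corresponding half-orbit of $z$ enters $\Int(P)$, which misses $\ol W$, and leaves every compact subset of $P$.
\end{proof}

\subsection{Prime ends}\label{S:prime}

Let $K\ne\{0\}$ be a cellular $g$-invariant continuum containing $0$, and let $U=\R^2\setminus K$. Adding the lifted circle of prime ends to the plane $\wt U$ gives a closed half-plane $\wt U\sqcup\R$. The maps $G$ and $T$ extend to it, with $T(\xi)=\xi+1$ on $\R$. The rotation number of $G$ on $\R$ is denoted by $\rho(G,K)$.

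An \emph{end-cut} is an arc in $U$ that tends to a point of $K$, or a lift of such an arc. A \emph{cross-cut} is an arc whose two halves are end-cuts. We need three classical facts \cite[Chapter 2]{Pom}.
\begin{itemize}
\item[-] An end-cut tends to a prime end, and this prime end determines its limit point in $K$.
\item[-] The limit points of end-cuts, called \emph{accessible} points, are dense in $\partial K$.
\item[-] Each prime end $\xi\in\R$ has a \emph{principal point}: a point of $K$ which is the Hausdorff limit of the projections of cross-cuts joining prime ends $\xi_n'<\xi<\xi_n''$. If the principal point is unique, then some end-cut tends to $\xi$ and its projection tends to that point.
\end{itemize}

By Lemma \ref{L:basin}, $\wt K\subset\{y<r\}$ for some $r$. Let $\beta_t$ be the component of $\phi_t\cap\wt U$ containing $\{t\}\times[r,\infty)$. Its lower end tends to a prime end $e(t)$, and $e(t+1)=e(t)+1$. The other components of $\phi_t\cap\wt U$ are cross-cuts. The line $\beta_t$ divides $\wt U$ into a left side, adjacent to $(-\infty,e(t))$, and a right side, adjacent to $(e(t),\infty)$.

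The plane $\wt A\setminus\{y\le r\}$ is cut in two by $\phi_t$, so $E_t=R_t\setminus\{y\le r\}$ is connected. As $E_t$ meets $\beta_{t+1}$, it lies on the right side of $\beta_t$.

\begin{lem}\label{L:sign}
If $G$ is positive, then $\rho_s(G)\subset[0,+\infty]$, every periodic orbit in $A$ has positive rotation number, and $\rho(G,K)\ge0$ for every $K$ as above. If $G$ is negative, the opposite inequalities hold.
\end{lem}

\begin{proof}
The first two claims follow from the monotonicity of $x$ and Lemma \ref{L:basin}. For the third, $G(\beta_t)$ is contained in $R_t\cap\wt U$ and has unbounded projection. So it misses $\beta_t$ and meets $E_t$. It therefore lies on the right side of $\beta_t$, which gives $G(e(t))\ge e(t)$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

In Sections \ref{S:zero} and \ref{S:compact}, $g$ is a weakly conservative homeomorphism of $\R^2$ with $\Fix(g)=\{0\}$, and $G$ is a positive lift.

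Let $K\subset W\cup\{0\}$ be $g$-invariant. We call $t\in\R$ a \emph{barrier} of $K$ if there are no $z\in\wt K$ and $n\ge1$ with
\[
x(z)<t<x(G^n(z)).
\]
Since $x$ increases strictly along orbits, this means that every orbit in $\wt K$ lies in $L_t$ or in $R_t$. The displayed condition is open in $t$ and in $z$. So the barriers of $K$ form a closed $\Z$-invariant set. Moreover, a common barrier of a family of invariant sets is a barrier of the closure of their union, which lies in $W\cup\{0\}$ by Lemma \ref{L:basin}.

\subsection{Invariant continua with rotation number zero}\label{S:zero}

The proof of the next proposition starts with the cross-cut argument of Cartwright and Littlewood \cite{CL}. For related uses of fixed prime ends near a fixed point of index one, see \cite{LC03,LSV}.

\begin{prop}\label{P:barrier}
Let $K\neq\{0\}$ be a cellular $g$-invariant continuum containing $0$. If $\rho(G,K)=0$, then $K$ has a barrier.
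\end{prop}

\begin{proof}
We use the notation of Section \ref{S:prime}. Let $\xi\in\R$ be a prime end fixed by $G$.

\smallskip
\emph{Step 1. Every cross-cut $c$ joining prime ends $\xi'<\xi<\xi''$ meets $G(c)$.}

Let $B\subset\wt U$ be the domain bounded by $c$ and $[\xi',\xi'']$. Both $B$ and $G(B)$ are relatively compact in $\wt U\sqcup\R$, and both contain all points of $\wt U$ near $\xi$. If $c\cap G(c)=\emptyset$, one of them contains the other. Then a half-orbit of $B$ lies in $B$, which contradicts $(*)$.

\smallskip
\emph{Step 2. The prime end $\xi$ splits $\wt K$ into two invariant closed sets.}

A point other than $0$ has a neighborhood disjoint from its image under $g$. By Step 1, it cannot be a principal point of $\xi$. So there is a simple arc in $U$ from $0$ to infinity with a lift $\gamma$ that tends to $\xi$. The line $\gamma$ is properly embedded in $\wt A$ and misses $\wt K$. It divides $\wt K$ into disjoint closed sets $K^-$ and $K^+$, where $K^+$ is on the side of $T(\gamma)$.

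An end-cut tending to a point of $\wt K$ cannot tend to $\xi$, because its projection does not tend to $0$. Its prime end is thus larger than $\xi$ if the point is in $K^+$, and smaller than $\xi$ if the point is in $K^-$. Hence $G$ preserves the set of accessible points of each of $K^+$ and $K^-$. By density, it preserves $K^+\cap\partial\wt K$ and $K^-\cap\partial\wt K$. The set $G(K^+)\cap K^-$ is open and closed in $\wt K$, and misses $\partial\wt K$. It is therefore open and closed in $\wt A$, and so is empty. Likewise $G(K^-)\cap K^+=\emptyset$.

\smallskip
\emph{Step 3. If $e(t)\le\xi$, then $K^+\subset R_t$.}

First we show that $\phi_t$ misses $K^+$. If $\phi_t$ meets $\wt K$, the lower endpoint of $\beta_t$ belongs to $K^-$ by Step 2. If $\phi_t$ also met $K^+$, some component of $\phi_t\cap\wt U$ would join $K^-$ to $K^+$. Since $G(\phi_t)\cap\phi_t=\emptyset$, this contradicts Step 1.

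Now suppose that $K^+\cap L_t\ne\emptyset$. This set is closed, and open in $\wt K$. So it meets $\partial\wt K$, and hence contains an accessible point. Choose an end-cut $\gamma'\subset L_t$ tending to this point. Its prime end $\eta$ satisfies $\eta>\xi\ge e(t)$, so $\gamma'$ lies on the right side of $\beta_t$, as does $E_t$.

The set $\phi_t\cap\wt U$ separates $\gamma'$ from $E_t$ in the plane $\wt U$, so one of its components $c$ does. We have just seen that $c\neq\beta_t$. Thus $c$ is a cross-cut, joining prime ends $\xi'<\xi''$. The set $E_t$ is not relatively compact in $\wt U\sqcup\R$, so it is $\gamma'$ that lies in the domain bounded by $c$ and $[\xi',\xi'']$. Hence $\xi''\ge\eta>\xi$. The upper endpoint of $c$ is in $\phi_t\cap\wt K\subset K^-$, so $\xi'<\xi$. This again contradicts Step 1.

\smallskip
Symmetrically, $e(t)\ge\xi$ implies $K^-\subset L_t$. The sets $\{e\le\xi\}$ and $\{e\ge\xi\}$ are non-empty and cover $\R$, so their closures share a point $t_0$. Then $x\ge t_0$ on $K^+$ and $x\le t_0$ on $K^-$. As these two sets are invariant, $t_0$ is a barrier.
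\end{proof}

\subsection{Invariant sets with a barrier are compact}\label{S:compact}

\begin{prop}\label{P:compact}
Let $K$ be a closed connected $g$-invariant set with $0\in K\subset W\cup\{0\}$. If $K$ has a barrier, then $K$ is compact, and it is a homoclinic continuum at $0$.
\end{prop}

The pair of domains in Step 1 below is modeled on Le Roux's Reeb components \cite{LR04}. Baire's theorem is used in a similar spirit, for annular continua, in Koropecki's extension \cite{Kor} of the theorem of Barge and Gillette.

\begin{proof}
After translating $x$, we may assume that the integers are barriers. The set $K_0=\wt K\cap\{0<x<1\}$ is closed and $G$-invariant, and $\pi$ maps it homeomorphically onto $K\setminus\{0\}$. We add to it a point $o$ that corresponds to $0$ and is fixed by $G$.

The sets $K_0\cap\{r\le y\le r'\}$ are compact, so every orbit eventually leaves them. Together with the continuity of $g^{\pm1}$ at $0$, this shows that
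\begin{equation}\label{E:dich}
\text{for $z\in K_0$, in each direction of time, $y(G^n(z))$ tends to $0$ or to $\infty$.}
\end{equation}

For $0\le s<t\le1$, a \emph{bridge} from $\phi_s$ to $\phi_t$ is a compact arc $\ell$ with one endpoint on each of these lines and all other points in $R_s\cap L_t$. It cuts the strip $R_s\cap L_t$ in two. Let $\Sigma(\ell)$ be the part that contains $(s,t)\times(0,\eta)$ for small $\eta$. It is the union of this rectangle and a relatively compact set, so $\pi(\Sigma(\ell))$ is bounded. Note also that $\pi$ is injective on $R_0\cap L_1$.

Suppose that $K$ is unbounded.

\smallskip
\emph{Step 1. Two invariant domains with a common boundary.}

Every bridge $\ell$ from $\phi_0$ to $\phi_1$ meets $K_0$. Otherwise $\{0\}\cup\pi(K_0\cap\Sigma(\ell))$ would be a bounded, open and closed subset of $K$. So the component $\Omega_0$ of $\wt A\setminus K_0$ containing $\ol{L_0}$ has closure disjoint from $\ol{R_1}$. Let $\Omega'$ be the component of $\wt A\setminus\ol{\Omega_0}$ containing $\ol{R_1}$. Let $\Omega$ be the component of $\wt A\setminus\ol{\Omega'}$ containing $\Omega_0$. These domains are invariant, because $L_0$ and $R_1$ meet their images. We have $\partial\Omega\subset\partial\Omega'\subset\partial\Omega_0\subset K_0\cap\ol\Omega$, and therefore
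\[
X:=\partial\Omega=\partial\Omega'\subset K_0 .
\]
The closed invariant set $X$ separates $\phi_0$ from $\phi_1$. If $\delta$ is an open disk meeting $X$, then $\Omega\cup\delta\cup\Omega'$ is connected. So there is a bridge from $\phi_0$ to $\phi_1$ that meets $X$ only inside $\delta$.

\smallskip
\emph{Step 2. In each direction of time, the points along whose orbits $y\to\infty$ are dense in $X$.}

Let $z\in X$. Choose $t$ with $x(z)<t<x(G(z))$, and a small open disk $\delta\subset L_t$ around $z$. The domain $\Omega$ contains $\phi_0$ and has points near $G(z)$. So it contains a bridge $\ell$ from $\phi_0$ to $\phi_t$. Let $E$ be a component of $\delta\cap\Omega'$, and choose $z'\in\delta\cap\partial E$. Then $z'\in X$.

For $n\ge0$, the connected set $G^{-n}(E)$ lies in $L_t\cap\Omega'$, so it misses $\phi_0\cup\ell\cup\phi_t$. It is therefore either contained in $\Sigma(\ell)$ or disjoint from it. By $(*)$, it is disjoint from $\Sigma(\ell)$ for infinitely many $n$. For those $n$, the point $G^{-n}(z')$ lies in $\{0<x<t\}\setminus\Sigma(\ell)$, where $y$ is bounded away from $0$. By \eqref{E:dich}, $y(G^{-n}(z'))\to\infty$. For positive times, exchange left with right and $\Omega$ with $\Omega'$.

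\smallskip
\emph{Step 3. For each $r>0$ and each sign, there are a bridge $\ell$ from $\phi_0$ to $\phi_1$ and an integer $m$ such that $y\ge r$ on $G^{\pm n}(\ell\cap X)$ for all $n\ge m$.}

By \eqref{E:dich}, the locally compact space $X$ is the union over $m$ of the closed sets
\[
\{z\in X:\ y(G^{\pm n}(z))\le r\text{ for all }n\ge m\},\qquad
\{z\in X:\ y(G^{\pm n}(z))\ge r\text{ for all }n\ge m\}.
\]
Those of the first kind have empty interior in $X$, by Step 2. By Baire's theorem, one of the second kind contains $\delta\cap X$ for some open disk $\delta$ meeting $X$. Step 1 provides the bridge.

\smallskip
\emph{Step 4. The contradiction.}

Let $\ell^+$ be given by Step 3 for positive times and $r=1$. Adding $o$ to $\ol{\Sigma(\ell^+)}$ produces a closed triangle with vertex $o$ and opposite side $\ell^+$. In this triangle, $X\cup\{o\}$ separates the two other sides. So one component $C$ of its intersection with the triangle separates them. The continuum $C$ must contain $o$ and a point $w\in\ell^+$. By \eqref{E:dich}, $y(G^n(w))\to\infty$ as $n\to+\infty$.

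Choose $r$ larger than all values of $y$ on $C$. Let $\ell^-$ and $m$ be given by Step 3 for negative times and this $r$. For $n\ge m$, the set $C$ misses $G^{-n}(\ell^-\cap X)$, so $G^n(C)$ misses $\ell^-$. Since $G^n(C)$ is connected and contains $o$, it lies in $(X\cap\Sigma(\ell^-))\cup\{o\}$. The function $y$ is bounded on this set, which contradicts $y(G^n(w))\to\infty$.

\smallskip
So $K$ is compact. By \eqref{E:dich}, all its points are homoclinic to $0$. Finally, suppose that $\R^2\setminus K$ has a bounded component. All bounded components miss the unbounded leaf $\pi(\phi_0)$. So the given one has a lift $E\subset R_0\cap L_1$, and $\emptyset\neq\partial E\subset K_0$. Each $G^n(E)$ is a lift of a bounded component and has its boundary in $K_0$, so it also lies in $R_0\cap L_1$. The union of the bounded components is bounded, and we contradict $(*)$. Hence $K$ is cellular.
\end{proof}

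\subsection{The case where $M$ is a plane}\label{S:plane}

In this section, $f$ is a weakly conservative homeomorphism of $\R^2$ fixing $0$, and $F$ is a lift with $\alpha=a/b\in\rho_s(F)$. We put $g=f^b$ and $G=F^bT^{-a}$. We assume that $\Fix(g)=\{0\}$, that $i(g,0)=1$, and that $G$ is positive.

Let $D$ be a closed disk with $0\in\Int(D)$, and let $\Theta$ be the component of $\Inv(D)$ containing $0$. Adding the bounded components of its complement gives an invariant continuum in $D$. So there are no such components, and $\Theta$ is cellular.

\begin{prop}\label{P:disk}
At least one of the following holds:
\begin{itemize}
\item[a)] for some $\varepsilon>0$, the disk $D$ contains a periodic orbit of type $(p,q)$ for every irreducible $p/q\in(\alpha,\alpha+\varepsilon)$;
\item[b)] $\Theta$ has a barrier and meets $\partial D$.
\end{itemize}
\end{prop}

We begin with a statement of Poincar\'e--Birkhoff type, proved by the foliation method of \cite{LC05}.

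\begin{lem}\label{L:PB}
Let $h$ be a homeomorphism of a surface $S$. Let $\varpi:S\to\R^2$ be a local homeomorphism such that $\varpi h=f\varpi$ and $\varpi^{-1}(0)$ is a single point. Suppose that $\varpi$ has a continuous section over an open disk $\Delta\supset\Theta$, and let $\Delta'$ be an open disk with $\Theta\subset\Delta'\subset\Delta\cap f^{-1}(\Delta)$. Suppose that $\rho>\alpha$ is either $\rho(F,\Theta)$, or the rotation number of a periodic orbit contained in $\Delta'\setminus\{0\}$. Then, for every irreducible $p/q\in(\alpha,\rho)$, some periodic orbit of $h$ projects to an orbit of type $(p,q)$.
\end{lem}

\begin{proof}
Let $s$ be the section. On $\Delta'$, the maps $hs$ and $sf$ lift $f$ through $\varpi$ and agree at $0$, so they are equal. The surface $S$ immerses in the plane, so it is not a sphere. Let $\check h$ be the plane homeomorphism obtained from $(h,s(0))$ as in Section \ref{S:cover}. It is weakly conservative, and on a disk around $0$ it is conjugate to $f:\Delta'\to\Delta$. Let $H$ be its lift corresponding to $F$. Then $\alpha\in\rho_s(H)$, and $\rho$ is the rotation number for $H$ of a periodic orbit or of a cellular invariant continuum through $0$.

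Suppose that $H^qT^{-p}$ has no fixed point. Its local rotation set contains $q\alpha-p<0$. By Proposition \ref{P:fol} and Lemma \ref{L:sign}, it is a negative lift of $\check h^q$. Lemma \ref{L:sign} then gives $q\rho-p\le0$, which is false. So $H^qT^{-p}$ has a fixed point.

The composite projection from the annulus cover to $A$ is a homeomorphism near the puncture. It therefore lifts to a map that commutes with $T$ and semi-conjugates $H$ to $F$. This map sends our fixed point to a fixed point of $F^qT^{-p}$.
\end{proof}

The next lemma is a counterpart of the realization theorem of Franks and Le Calvez for annular continua \cite[Proposition 5.4]{FLC}.

\begin{lem}\label{L:fast}
If $\Theta\ne\{0\}$ and $\rho(F,\Theta)>\alpha$, then a) holds.
\end{lem}

\begin{proof}
Let $p/q\in(\alpha,\rho(F,\Theta))$ be irreducible. The set $Z=\pi(\Fix(F^qT^{-p}))$ is $f$-invariant and closed in $A$. Suppose that $D$ contains no orbit of $Z$. Then $Z$ misses $\Theta$ and the neighborhood $\bigcap_{0\le i<q}f^{-i}(D)$ of $0$. In particular $Z$ is closed in $\R^2$. Apply Lemma \ref{L:PB} to the inclusion of the component $S$ of $\R^2\setminus Z$ containing $\Theta$. It gives a point of $Z$ in $S$, which is absurd.
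\end{proof}

\begin{lem}\label{L:interior}
Suppose that $\Theta\subset\Int(D)$, and that $\Theta=\{0\}$ or $\rho(F,\Theta)=\alpha$. Then a) holds.
\end{lem}

\begin{proof}
\emph{Step 1. Every neighborhood of $\Theta$ contains a periodic orbit of $f$ with rotation number larger than $\alpha$.}

As in \cite{Yan}, we collapse $\Theta$. Choose a continuous map $\kappa$ of $\R^2$ which sends $\Theta$ to $0$, sends $\R^2\setminus\Theta$ homeomorphically onto $A$, and is the identity outside $D$. It turns $g$ and $G$ into a homeomorphism $g_*$ and a lift $G_*$. The only fixed point of $g_*$ is $0$, and $g_*=g$ near infinity, so $i(g_*,0)=1$. By weak conservativity of $g$, every Jordan curve around $0$ meets its image under $g_*$.

Let $C$ be a $g_*$-invariant continuum through $0$, contained in a sufficiently small neighborhood of $0$. Then $\bigcup_{0\le i<b}f^i(\kappa^{-1}(C))$ is an $f$-invariant continuum in $D$ containing $\Theta$. It equals $\Theta$, so $C=\{0\}$.

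If $\Theta=\{0\}$, then $0\in\rho_s(G_*)$. Otherwise $\rho(G,\Theta)=0$, and Proposition \ref{P:LR} ii), applied to the circle of prime ends, gives $\rho_s(G_*)\subset\{0\}$. In both cases the conclusion of Proposition \ref{P:LR} iii) fails. Hence every neighborhood of $0$ contains a periodic orbit of $g_*$ other than $0$. It follows that every neighborhood of $\Theta$ contains a periodic orbit of $f$ other than $0$. Its rotation number is larger than $\alpha$, by Lemma \ref{L:sign} applied to $G$.

\smallskip
\emph{Step 2. An isolating block.}

The component $\Theta$ of the compact set $\Inv(D)$ misses $\partial D$. So it lies in an open and closed subset $\Lambda$ of $\Inv(D)$ that misses $\partial D$. Choose a compact neighborhood $N\subset D$ of $\Lambda$ with $N\cap\Inv(D)=\Lambda$. Then $\Theta\subset\Inv(N)\subset\Int(N)$. Such an $N$ contains an isolating block \cite{Eas}; here is a construction. Put
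\[
u(z)=\min(1,d(z,N)),\qquad v=\sum_{n\in\Z}2^{-|n|}\,u\circ f^n .
\]
The function $v$ is continuous and $v\ge u$. For $0<c<1$, the sets $\{v\le c\}$ are compact and their intersection is $\Inv(N)$. Fix $c$ with $\{v\le c\}\subset N$, and let $B=\{v<c\}$. For $z\in N$ we have $u(z)=0$, and so $v(f(z))+v(f^{-1}(z))=\frac52v(z)$. Consequently
\begin{equation}\label{E:block}
f^{-1}(\ol B)\cap\ol B\cap f(\ol B)\subset B,\qquad\text{and}\qquad\Theta\subset B\subset D .
\end{equation}

\smallskip
\emph{Step 3. Unfolding the block.}

Let $S$ be the set of pairs $(z,J)$, where $z\in\R^2$ and $J$ is a maximal non-empty interval of integers $n$ such that $f^n(z)\in B$. Define
\[
\varpi(z,J)=z,\qquad h(z,J)=(f(z),J-1),\qquad S_n=\{(z,J):n\in J\}.
\]
The map $\varpi$ is a bijection from $S_n$ to $f^{-n}(B)$. For $n<m$, the set $\varpi(S_n\cap S_m)=\bigcap_{n\le i\le m}f^{-i}(B)$ is open. So these bijections form a countable atlas on $S$. For this atlas $\varpi$ is a local homeomorphism, $h$ is a homeomorphism, and $\varpi h=f\varpi$.

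We check that $S$ is Hausdorff. It suffices to separate distinct points $(z,J)\in S_n$ and $(z,J')\in S_m$ with $n<m$. There is $i$ strictly between $n$ and $m$ with $f^i(z)\notin B$. By \eqref{E:block}, there is $j\in[n,m]$ with $f^j(z)\notin\ol B$. This remains true on a neighborhood $V$ of $z$. So $S_n\cap\varpi^{-1}(V)$ and $S_m\cap\varpi^{-1}(V)$ are disjoint.

The only preimage of $0$ is $(0,\Z)$. Replace $S$ by its component containing this point, which is an $h$-invariant surface. The chart $S_0$ gives a section of $\varpi$ over an open disk $\Delta$ with $\Theta\subset\Delta\subset B$. By Step 1, Lemma \ref{L:PB} applies with some $\rho>\alpha$. If $(z,J)$ is periodic under $h$, then $J=\Z$, so the orbit of $z$ lies in $B\subset D$. This proves a) with $\varepsilon=\rho-\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:disk}]
Suppose that a) fails. If $\Theta\neq\{0\}$, then $\rho(G,\Theta)=b\rho(F,\Theta)-a$ is non-negative by Lemma \ref{L:sign}, and non-positive by Lemma \ref{L:fast}. So $\Theta=\{0\}$ or $\rho(G,\Theta)=0$. By Lemma \ref{L:interior}, $\Theta$ meets $\partial D$. By Proposition \ref{P:barrier}, it has a barrier.
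\end{proof}

\begin{prop}\label{P:plane}
Under the assumptions of this section, \textbf{Q)} holds with $\sigma=1$.
\end{prop}

\begin{proof}
Consider the $f$-invariant continua that contain $0$ and have a barrier; $\{0\}$ is one of them. Along a chain of such continua, the sets of barriers are nested non-empty compact subsets of $\R/\Z$. So the chain has a common barrier. The closure of its union is connected, $f$-invariant, and has this barrier. It is compact by Proposition \ref{P:compact}. Zorn's lemma therefore gives a maximal continuum $K$ in our family. By Proposition \ref{P:compact}, it is a homoclinic continuum for $g$, and hence for $f$.

Every neighborhood of $K$ contains a closed disk $D$ with $K\subset\Int(D)$. The corresponding continuum $\Theta$ contains $K$. If $\Theta$ has a barrier, it equals $K$ by maximality, and so misses $\partial D$. Thus b) fails in Proposition \ref{P:disk}, and a) holds.
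\end{proof}

\subsection{The general case}\label{S:general}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $M_0$ be the component of $M\setminus(\Fix(f^b)\setminus\{z_0\})$ containing $z_0$. It is open and $f$-invariant. If it were a sphere, $f^b$ would act without fixed points on the plane $M_0\setminus\{z_0\}$ and would have a wandering open set, contrary to Lemma \ref{L:cons}. So Section \ref{S:cover} gives $\varpi:\R^2\to M_0$ and a weakly conservative homeomorphism $\check f$. Let $F$ be the lift of $\check f$ determined by $I$, and put $g=\check f^b$ and $G=F^bT^{-a}$. Then
\[
\Fix(g)=\{0\},\qquad i(g,0)=i(f^b,z_0),\qquad\rho_s(F)=\rho_s(I,z_0).
\]

\emph{Sufficiency.} Suppose that $i(g,0)=1$ and $\alpha\in\rho_s(F)$. By Proposition \ref{P:fol}, $G$ is positive or negative. Proposition \ref{P:plane}, applied after a reflection in the negative case, gives \textbf{Q)} for $\check f$, with some homoclinic continuum $K$.

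Let $z,z'\in K$ have the same image under $\varpi$. For large $n$, the points $\check f^n(z)$ and $\check f^n(z')$ have the same image and lie in a neighborhood of $0$ on which $\varpi$ is injective. So $z=z'$. A local homeomorphism that is injective on a compact set is injective on a neighborhood of it. Therefore $\varpi$ conjugates $\check f$ near $K$ to $f$ near $\varpi(K)$. So \textbf{Q)} holds for $f$, with the continuum $\varpi(K)$.

\smallskip
\emph{Necessity.} Suppose that \textbf{Q)} holds. The homoclinic continuum contains no periodic point other than $z_0$, so it has a disk neighborhood in $M_0$. Lifting this disk, we see that \textbf{Q)} holds for $\check f$. In particular $g$ has a periodic point that is not fixed. By Brouwer's lemma \cite{Gui}, some Jordan curve has index $1$ for $g$. Since $\Fix(g)=\{0\}$, we get $i(g,0)=1$. We may then assume that $G$ is positive.

Property \textbf{Q)} gives periodic orbits $O_j\subset W$ of $g$, with periods $N_j$, which approach the homoclinic continuum and whose rotation numbers for $G$ tend to $0$. Their invariant probability measures tend to $\delta_0$. Let $U$ be a small neighborhood of $0$; we measure angles with $x$.

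If $O_j\subset U$, its rotation number belongs to $\rho_{U,V}$ for every $V$ disjoint from $O_j$. If this happens for infinitely many $j$, then $0\in\ol{\bigcup_V\rho_{U,V}}$.

Otherwise, for large $j$, cut $O_j\cap U$ into maximal orbit segments. Their endpoints lie outside $V=U\cap g(U)\cap g^{-1}(U)$. Only $o(N_j)$ points of $O_j$ are outside $U$. So there are $o(N_j)$ segments, and their lengths $n$ add up to $N_j-o(N_j)$. Their angles $\theta$ are non-negative and add up to $o(N_j)$, because $x$ increases along the whole orbit. We can therefore choose one segment for each $j$ so that $(\theta+1)/n\to0$. This gives $0\in\rho_{U,V}$.

Hence $0\in\rho_s(G)$, that is, $\alpha\in\rho_s(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:P}]
Let $(V_j)$ be a decreasing basis of compact neighborhoods of $K$. Choose the numbers $\varepsilon_j$ given by \textbf{Q)} so that they decrease to $0$. Take $O_{p/q}\subset V_j$ when $\varepsilon_{j+1}\le\sigma(p/q-\alpha)<\varepsilon_j$. As $p/q\to\alpha$, every limit of the associated measures is an invariant probability measure on $K$, and so equals $\delta_{z_0}$.
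\end{proof}

\begin{rmq}
Suppose that $I$ is a global isotopy fixing $z_0$, and choose the disk $\Delta\supset K$ with no other fixed point. For $z\in\Delta'\setminus\{z_0\}$, the path from $z$ to $f(z)$ determined by $F$ is homotopic in $M\setminus\Fix(I)$ to the trajectory of $z$. Indeed this holds near $z_0$, and hence everywhere by connectedness. So our orbits of type $(p,q)$ are contractible and have type $(p,q)$ in the sense of \cite{Yan}. Corollary \ref{C:P} thus contains \cite[Theorem 1.1]{Yan}.
\end{rmq}

\section{The cases of local homeomorphisms and of diffeomorphisms}\label{S:last}

\begin{proof}[Proof of Theorem \ref{T:local}]
We first extend the germ. Let $\mu$ be the area. Choose closed disks $D_0$ and $D_1$ around $z_0$, with boundaries of measure zero, such that $D_0\cup f(D_0)\subset\Int(D_1)$. By the Schoenflies theorem, $f|_{D_0}$ extends to a homeomorphism $f_1$ of $D_1$. On the closed annulus $D_1\setminus\Int(f(D_0))$, the measures $(f_1)_*\mu$ and $\mu$ are non-atomic, have full support, vanish on the boundary and have the same finite mass. By the Oxtoby--Ulam theorem \cite{OU}, a homeomorphism of this annulus fixing its boundary pointwise sends the first measure to the second. Composing it with $f_1$ gives an area preserving homeomorphism of $\Int(D_1)$ that equals $f$ on $D_0$.

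As in Section \ref{S:general}, and after a reflection if necessary, the germ of $f$ is now conjugate to the germ of a map satisfying the assumptions of Section \ref{S:plane}. If a) of Proposition \ref{P:disk} holds for every disk, we obtain i). If it fails for one disk, it fails for all smaller disks, and these satisfy b). By Proposition \ref{P:compact}, this gives ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:diffeo}]
The local rotation set of an area preserving germ is not empty \cite{LR08}. The derivative extends $f$ to the circle of directions at the fixed point, and an eigenvector with eigenvalue $1$ gives a fixed direction. By Proposition \ref{P:LR} ii), the local rotation set consists of one integer. So Theorem \ref{T:main} applies with $b=1$. In the case of a generating function, the fixed point is degenerate and has index $1$ by \cite[Section 4.1]{Yan}.
\end{proof}

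\begin{thebibliography}{LRSV21}

\bibitem[CL51]{CL} M.~L. Cartwright and J.~E. Littlewood. Some fixed point theorems. \emph{Ann. of Math.} 54 (1951), 1--37.

\bibitem[Eas89]{Eas} R.~Easton. Isolating blocks and epsilon chains for maps. \emph{Physica D} 39 (1989), 95--110.

\bibitem[FLC03]{FLC} J.~Franks and P.~Le Calvez. Regions of instability for non-twist maps. \emph{Ergodic Theory Dynam. Systems} 23 (2003), 111--141.

\bibitem[Gui94]{Gui} L.~Guillou. Th\'eor\`eme de translation plane de Brouwer et g\'en\'eralisations du th\'eor\`eme de Poincar\'e--Birkhoff. \emph{Topology} 33 (1994), 331--351.

\bibitem[Kor17]{Kor} A.~Koropecki. Realizing rotation numbers on annular continua. \emph{Math. Z.} 285 (2017); arXiv:1507.06440.

\bibitem[LC03]{LC03} P.~Le Calvez. Dynamique des hom\'eomorphismes du plan au voisinage d'un point fixe. \emph{Ann. Sci. \'Ec. Norm. Sup.} 36 (2003), 139--171.

\bibitem[LC05]{LC05} P.~Le Calvez. Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer. \emph{Publ. Math. IH\'ES} 102 (2005), 1--98.

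\bibitem[LC08]{LC08} P.~Le Calvez. Pourquoi les points p\'eriodiques des hom\'eomorphismes du plan tournent-ils autour de certains points fixes? \emph{Ann. Sci. \'Ec. Norm. Sup.} 41 (2008), 141--176.

\bibitem[LCY97]{LCY} P.~Le Calvez and J.-C. Yoccoz. Un th\'eor\`eme d'indice pour les hom\'eomorphismes du plan au voisinage d'un point fixe. \emph{Ann. of Math.} 146 (1997), 241--293.

\bibitem[LR04]{LR04} F.~Le Roux. Hom\'eomorphismes de surfaces: th\'eor\`emes de la fleur de Leau--Fatou et de la vari\'et\'e stable. \emph{Ast\'erisque} 292 (2004).

\bibitem[LR08]{LR08} F.~Le Roux. A topological characterization of holomorphic parabolic germs in the plane. \emph{Fund. Math.} 198 (2008), 77--94.

\bibitem[LR13]{LR13} F.~Le Roux. L'ensemble de rotation autour d'un point fixe. \emph{Ast\'erisque} 350 (2013).

\bibitem[LRSV21]{LSV} F.~Le Roux, S.~Seyfaddini and C.~Viterbo. Barcodes and area-preserving homeomorphisms. \emph{Geom. Topol.} 25 (2021); arXiv:1810.03139.

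\bibitem[New51]{New} M.~H.~A. Newman. \emph{Elements of the topology of plane sets of points}. Second edition, Cambridge University Press, 1951.

\bibitem[OU41]{OU} J.~C. Oxtoby and S.~M. Ulam. Measure-preserving homeomorphisms and metrical transitivity. \emph{Ann. of Math.} 42 (1941), 874--920.

\bibitem[Pom92]{Pom} Ch.~Pommerenke. \emph{Boundary behaviour of conformal maps}. Springer, 1992.

\bibitem[Yan14a]{Yan} J.~Yan. Existence of periodic points near an isolated fixed point with Lefschetz index $1$ and zero rotation for area preserving surface homeomorphisms. arXiv:1409.3752.

\bibitem[Yan14b]{Yan2} J.~Yan. Existence of torsion-low maximal isotopies for area preserving surface homeomorphisms. arXiv:1409.3839.

\end{thebibliography}

\end{document}
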